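\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!80!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\FreeF}{\mathcal{F}}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}

\title[Short loops of large area in the free factor complex]{Short loops of large area in the free factor complex: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gupta's theorem that the free factor complex in rank $n\geq 4$ satisfies no combinatorial isoperimetric inequality. For each $N\geq 1$ we exhibit a loop of length 4 that cannot be filled with fewer than $N$ triangles. The proof is self-contained and works with reduced words in a free group.
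\end{abstract}

\maketitle

\section{Introduction}

Webb \cite{Webb} discovered that most arc complexes and free splitting complexes contain loops of length 4 whose fillings need arbitrarily many triangles, whereas in the curve complex every loop has a filling of linear size. Gupta \cite{Gupta} then found such loops in the free factor complex. In this note we give an elementary proof of her theorem, with a better bound.

Let $\free$ be the free group of rank $n$. Its \emph{free factor complex} $\FreeF$ has a vertex $[X]$ for each conjugacy class of non-trivial proper free factors. The simplices are the chains under inclusion up to conjugation. We prove:

\begin{thmAlph}\label{main}
Let $n\geq 4$. For every $N\geq 1$ there is an embedded loop $c_N$ of combinatorial length 4 in $\FreeF^{(1)}$ with the following property. If $P$ is a triangulated disc and $f\colon P\to\FreeF^{(2)}$ is a simplicial map taking $\partial P$ bijectively onto $c_N$, then $P$ has at least $N$ triangles. The same is true when $P$ is any compact triangulated surface with one boundary component.
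\end{thmAlph}

This contains the main theorem of \cite{Gupta}, where $P$ is a disc and the bound is $(N-2C)/3$ with $C=2n-4$. The loops do bound discs, because $\FreeF$ is simply connected for $n\geq4$ \cite{BruckGupta}, but we will not use this.

We keep the outline of Gupta's proof. The loops, shown in Figure~\ref{loop}, are hers, for a particular choice of the element $w$. So is the idea of separating $[A_0]$ from $[A_N]$ by a map from the link of $[\la a\ra]$ to $\Z$ that measures twisting about $w$. She defines that map using a tree in a relative Outer space, and controls its dependence on the tree with optimal morphisms and folding paths.

Bestvina, Bridson and Wade \cite[Section 3]{BBW} later constructed, for a different purpose, a Lipschitz function on the free factor graph for $\mathrm{Aut}(\free)$. It records the power of a filling word by which a factor is conjugated. Combined with Lemma~\ref{link} below, their function can replace Gupta's, and our map $\Psi$ is a variant of theirs. Their Lipschitz estimate relies on Whitehead's cut vertex lemma \cite{Whitehead}, its partial converse for words of minimal length, and a lemma of Paulin on axes in minimal subtrees.

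Both papers allow a general filling element $w$, but Theorem~\ref{main} needs only one. We take $w$ to contain \emph{every} reduced word of length two; such words are examples of the primitive-blocking words of \cite{Minsky}. It is then enough to find a \emph{single} word of length two that a given proper free factor avoids, in the sense of Lemma~\ref{turn}. This is a weak form of Whitehead's lemma, and we prove it directly by colouring the group with two colours and taking an extremal word. That device is also the basis of Dicks's proofs of the cut vertex lemma \cite{Dicks14,Dicks17}. The Lipschitz estimate follows in a few lines. Finally, we count triangles by the parity argument of Sperner's lemma, which plays the role that the Hex theorem has in \cite{Webb}. Thus the proof of Theorem~\ref{main} involves no Outer space, folding, Whitehead graphs or axes, and it quotes none of the results above.

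In Section~\ref{rank3}, we show that the same map also handles the modified rank 3 complex of \cite{Gupta}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,-1)--(1.7,0)--(0,1)--(-1.7,0)--cycle;
\fill (0,-1) circle (1.6pt) node[below] {$[A]=[\la a\ra]$};
\fill (0,1) circle (1.6pt) node[above] {$[\la b\ra]$};
\fill (-1.7,0) circle (1.6pt) node[left] {$[A_0]=[\la a,b\ra]$};
\fill (1.7,0) circle (1.6pt) node[right] {$[A_N]=[\la a,w^Nbw^{-N}\ra]$};
\end{tikzpicture}
\caption{The four vertices of $c_N$.}
\label{loop}
\end{figure}

\section{Background}

In this section and the next we only assume $n\geq3$. Fix a basis $\{a\}\sqcup S$ of $\free$ and distinct elements $b,c\in S$. Put $A=\la a\ra$ and $B=\la S\ra$, and let $\pi\colon\free\to B$ be the retraction that kills $a$.

\subsection{The link of a rank one free factor}
Let $\Lk(A)$ be the link of $[A]$ in $\FreeF$. Its vertices are the classes of proper free factors of rank at least 2 that contain $a$. Recall that a free factor $X$ is malnormal: by the normal form in a free product, $X\cap gXg^{-1}\neq1$ implies $g\in X$.

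\begin{lemma}\label{link}
Each vertex of $\Lk(A)$ has a unique representative $X$ containing $a$, and adjacent vertices have nested representatives. Moreover, $\pi(X)$ is an infinite proper free factor of $B$.
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$ are free factors containing $a$ and that $gYg^{-1}\subset X$. Then $gag^{-1}\in X\cap gXg^{-1}$, so $g\in X$ and $Y\subset X$. This proves the first sentence.

Write $\free=X*X'$ with $X'\neq1$. Killing $a\in X$ gives $B=\pi(X)*\pi(X')$, where $\pi(X')\cong X'$ and $\pi(X)$ is the quotient of $X$ by the single relation $a=1$. Since $X$ has rank at least 2, this quotient has infinite abelianization.
\end{proof}

From now on we identify each vertex of $\Lk(A)$ with this representative.

\subsection{Words and cones}\label{words}
A \emph{letter} is an element of $S^{\pm1}$, and we regard elements of $B$ as reduced words in the letters. For $u\in B$, let $\Cone(u)$ be the set of reduced words that begin with $u$. In particular, $\Cone(1)=B$.

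Fix a reduced word $w\in B$ that begins and ends with $c$ and contains every reduced word of length two as a subword. To build one, list $c$, then the reduced words of length two, then $c$ again, and insert between consecutive entries a letter that cancels with neither. This is possible because there are at least four letters and at most two are excluded. The words $w^k$ and $w^kb^jw^{-k}$, for $k\geq0$ and $j\neq0$, are reduced as written.

\section{Lipschitz map to \texorpdfstring{$\Z$}{Z}}

We prove two lemmas about free factors of $B$, and then use them to define a map on $\Lk(A)$.

\begin{lemma}\label{turn}
Let $H$ be a proper free factor of $B$. There are distinct letters $p,q$ such that no coset $gH$, $g\in B$, has infinite intersection with both $\Cone(p)$ and $\Cone(q)$.
\end{lemma}

\begin{proof}
Extend a basis of $H$ to a basis $S'$ of $B$ and pick $t\in S'\setminus H$. Colour $g\in B$ \emph{red} if its reduced expression in the basis $S'$ begins with a positive power of $t$, and \emph{blue} otherwise. Both colours occur infinitely often among the powers of $t$. Right multiplication by an element of $(S')^{\pm1}$ appends or deletes a last symbol, so it changes the colour only when it takes $1$ to $t$ or $t$ to $1$. Consequently:
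\begin{enumerate}
\item every coset $gH$ has a single colour;
\item for each $h\in B$, the elements $g$ and $gh$ have the same colour for all but finitely many $g\in B$.
\end{enumerate}

Now return to the basis $S$. Call $u\in B$ \emph{mixed} if $\Cone(u)$ has infinitely many elements of each colour. The empty word is mixed. By (2), applied to the finitely many letters, $\Cone(u)$ has a single colour whenever $u$ is long enough. So there is a mixed word $u$ of maximal length.

The set $\Cone(u)\setminus\{u\}$ is the union of the finitely many cones $\Cone(us)=u\Cone(s)$, where $s$ is a letter and $us$ is reduced. One of them, $u\Cone(p)$, has infinitely many red elements, and one of them, $u\Cone(q)$, has infinitely many blue elements. By maximality of $u$, the first has only finitely many blue elements and the second has only finitely many red elements. In particular $p\neq q$. By (1), the coset $ugH$ meets one of $u\Cone(p)$ and $u\Cone(q)$ in a finite set. Multiplying on the left by $u^{-1}$ proves the lemma.
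\end{proof}

\begin{lemma}\label{trap}
Let $H$ be a proper free factor of $B$ and let $k\geq0$. If infinitely many elements of $H$ begin with $w^{k+1}$, then all but finitely many elements of $H$ begin with $w^k$.
\end{lemma}

\begin{proof}
Take $p,q$ from Lemma~\ref{turn}. The word $p^{-1}q$ is reduced, so it is a subword of $w$, say $w=w_1p^{-1}qw_2$. Put $v=w^kw_1p^{-1}$, and let $h\in H$.

If $h$ begins with $w^{k+1}$, then it begins with $vq$, so $v^{-1}h\in\Cone(q)$. Hence $v^{-1}H\cap\Cone(q)$ is infinite, and so $v^{-1}H\cap\Cone(p)$ is finite.

If $h$ does not begin with $w^k$, then it does not begin with $v$. The first letter $p$ of $v^{-1}$ therefore survives when $v^{-1}h$ is reduced, that is, $v^{-1}h\in\Cone(p)$. So there are only finitely many such $h$.
\end{proof}

Fix $N\geq1$. For a vertex $X$ of $\Lk(A)$, define
\[
\Psi(X)=\max\bigl\{k\in\{0,\dots,N\} : \text{infinitely many elements of $\pi(X)$ begin with $w^k$}\bigr\}.
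\]
The set on the right contains $0$, since $\pi(X)$ is infinite.

\begin{proposition}\label{lipschitz}
If $X$ and $Y$ are adjacent in $\Lk(A)$, then $|\Psi(X)-\Psi(Y)|\leq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{link}, we may assume that $\pi(Y)$ is an infinite subgroup of the proper free factor $\pi(X)$. Then $\Psi(Y)\leq\Psi(X)$, and we are done if $\Psi(X)=0$. If $\Psi(X)=k+1$ with $k\geq0$, then all but finitely many elements of $\pi(X)$ begin with $w^k$, by Lemma~\ref{trap}. So infinitely many elements of $\pi(Y)$ do, and $\Psi(Y)\geq k$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A_0=\la a,b\ra$ and $A_N=\la a,w^Nbw^{-N}\ra$. The automorphism that fixes $a$ and conjugates $B$ by $w^N$ takes $A_0$ to $A_N$, so both are vertices of $\Lk(A)$. No element of $\pi(A_0)=\la b\ra$ begins with $w$, while every non-trivial element of $\pi(A_N)=\la w^Nbw^{-N}\ra$ begins with $w^N$. Therefore
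\[
\Psi(A_0)=0\qquad\text{and}\qquad\Psi(A_N)=N.
\]
In particular $[A_0]\neq[A_N]$, and $c_N=([A],[A_0],[\la b\ra],[A_N])$ is an embedded loop of length 4.

Let $f\colon P\to\FreeF^{(2)}$ be as in the statement, and fix $k\in\{1,\dots,N\}$. \emph{Mark} an edge of $P$ if one of its ends maps to $[A]$ and the other maps to a vertex $X$ of $\Lk(A)$ with $\Psi(X)\geq k$. Exactly one edge of $\partial P$ is marked. A boundary edge lies in one triangle and an interior edge lies in two, so some triangle $\Delta_k$ has an odd number of marked edges.

Two vertices of $\Delta_k$ map to $[A]$ and to some $X$ with $\Psi(X)\geq k$. The third maps either to $[A]$ or to a vertex $Y$ of $\Lk(A)$. If it mapped to $[A]$, or if $\Psi(Y)\geq k$, then exactly two edges of $\Delta_k$ would be marked. So $f(\Delta_k)$ is a triangle with vertices $[A],X,Y$, where
\[
\Psi(Y)<k\leq\Psi(X).
\]
Proposition~\ref{lipschitz} forces $\Psi(Y)=k-1$ and $\Psi(X)=k$. Thus $\Delta_k$ determines $k$, and $\Delta_1,\dots,\Delta_N$ are $N$ distinct triangles of $P$.
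\end{proof}

\section{The case \texorpdfstring{$n=3$}{n=3}}\label{rank3}

In rank 3 the complex $\FreeF$ has no triangles, and \cite[Section 5]{Gupta} replaces it by a complex $\FreeF'$. To form $\FreeF'$, join $[\la z,x\ra]$ to $[\la z,y\ra]$ for every basis $\{z,x,y\}$ of $\free$, and fill in every 3-cycle. The lower bound given there for filling $c_N$ is $N/6$. We obtain $N/2$ by borrowing the rank two argument of \cite[Section 3]{BBW}. It uses one standard fact \cite[Section 1]{CullerMorgan}: if two hyperbolic isometries of a tree have disjoint axes, then their product is hyperbolic and its axis meets both.

\begin{proposition}
Let $n=3$, let $P$ be a triangulated disc, and let $f\colon P\to\FreeF'$ be a simplicial map taking $\partial P$ bijectively onto $c_N$. Then $P$ has at least $N/2$ triangles.
\end{proposition}

\begin{proof}
The vertex $[A]$ has the same neighbours in $\FreeF'$ as in $\FreeF$, so $\Psi$ is defined on them. It suffices to show that $|\Psi(X)-\Psi(Y)|\leq2$ when two neighbours $X,Y$ are adjacent in $\FreeF'$. Indeed, in the count of Section~\ref{sec:proof}, a triangle can then serve as $\Delta_k$ for at most two values of $k$.

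Choose a basis $\{z,x,y\}$ with $[X]=[\la z,x\ra]$ and $[Y]=[\la z,y\ra]$. Since $a$ is conjugate into both factors, its cyclic reduction in this basis involves only $z$. As $a$ is not a proper power, we may conjugate the basis so that $z=a^{\pm1}$. Then $g=\pi(x)$ and $h=\pi(y)$ form a basis of $B$, with $\pi(X)=\la g\ra$ and $\pi(Y)=\la h\ra$.

Suppose that $\Psi(X)\geq\Psi(Y)+3$, and put $k=\Psi(Y)+1$. Only finitely many powers of $h$ lie in $\Cone(w^k)$. By Lemma~\ref{trap}, all but finitely many powers of $g$ lie in $\Cone(w^{k+1})$. Each of these cones is one side of an edge in the Cayley tree of $B$. Hence the axis of $h$ lies outside $\Cone(w^k)$ and the axis of $g$ lies inside $\Cone(w^{k+1})$. The axis of $gh$ meets both axes, so it has one end outside $\Cone(w^k)$ and the other inside $\Cone(w^{k+1})$. Thus infinitely many powers of $gh$ begin with $w^{k+1}$ and infinitely many do not begin with $w^k$. This contradicts Lemma~\ref{trap} for the proper free factor $\la gh\ra$.
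\end{proof}

\begin{thebibliography}{BBW25}

\bibitem[BBW25]{BBW}
M.~Bestvina, M.~R. Bridson and R.~D. Wade,
\emph{On the geometry of the free factor graph for $\mathrm{Aut}(F_N)$},
Groups Geom. Dyn. \textbf{19} (2025), no.~2, 445--457.

\bibitem[BG20]{BruckGupta}
B.~Br\"uck and R.~Gupta,
\emph{Homotopy type of the complex of free factors of a free group},
Proc. London Math. Soc. (3) \textbf{121} (2020), 1737--1765.

\bibitem[CM87]{CullerMorgan}
M.~Culler and J.~W. Morgan,
\emph{Group actions on $\mathbb{R}$-trees},
Proc. London Math. Soc. (3) \textbf{55} (1987), 571--604.

\bibitem[Dic14]{Dicks14}
W.~Dicks,
\emph{On free-group algorithms that sandwich a subgroup between free-product factors},
J. Group Theory \textbf{17} (2014), 13--28.

\bibitem[Dic17]{Dicks17}
W.~Dicks,
\emph{On Whitehead's first free-group algorithm, cutvertices, and free-product factorizations},
arXiv:1704.05338, 2017.

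\bibitem[Gup23]{Gupta}
R.~Gupta,
\emph{Combinatorial isoperimetric inequality for the free factor complex},
arXiv:2308.09973, 2023.

\bibitem[Min13]{Minsky}
Y.~N. Minsky,
\emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb{C})$ characters},
Israel J. Math. \textbf{193} (2013), 47--70.

\bibitem[Web20]{Webb}
R.~C.~H. Webb,
\emph{Contractible, hyperbolic but non-CAT(0) complexes},
Geom. Funct. Anal. \textbf{30} (2020), 1439--1463.

\bibitem[Whi36]{Whitehead}
J.~H.~C. Whitehead,
\emph{On certain sets of elements in a free group},
Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

\end{thebibliography}

\end{document}
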